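\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Barc}{\mathbf{Barc}}
\newcommand{\bars}[3]{\langle #1,#2;#3\rangle}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Barcodes of Two Submodules:\\ A Universality Theorem for One-Parameter Persistence}
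\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Persistent homology assigns a barcode to each persistence module, and hence to the kernel, image, and cokernel of each morphism. Bauer and Lesnick showed that barcodes form a category with kernels and cokernels of its own, and asked how far it reflects the homological algebra of persistence modules. For a single morphism, the barcodes that can occur together are governed by Hall polynomials. We show that for two composable morphisms they are as complicated as the representation theory of arbitrary rings. Two submodules of a one-parameter persistence module determine eleven barcodes of subquotients. For every finitely presented ring $R$, we construct eleven barcodes whose realizations with multiplicity $d$, over any field, are in bijection with the $d$-dimensional representations of $R$. Consequently, realizability can encode any system of polynomial equations, and over every field it is undecidable whether some multiple of a given list of barcodes is realizable. Both conclusions persist when errors in the bottleneck distance are allowed.
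\end{abstract}

\section{Introduction}

One-parameter persistent homology owes much of its success to the fact that its algebra can be replaced by combinatorics. Fix a field $K$. In this paper, a \emph{persistence module} is a functor from the poset $\R$ to finite dimensional $K$-vector spaces. By the structure theorem \cite{CB}, such a module $M$ is a direct sum of interval modules, and so is determined up to isomorphism by a multiset of intervals, its \emph{barcode} $\B(M)$. By the stability theorem \cite{CEH,CCGGO}, modules that are algebraically close have barcodes that are close.

Applications usually involve morphisms as well, and with them the barcodes of kernels, images, and cokernels \cite{CEHM}. The induced matching theorem of Bauer and Lesnick \cite{BL15} is a relation among these barcodes, and further relations appear in \cite{ST,BPPPSS}. In \cite{BL20}, Bauer and Lesnick organized barcodes into a Puppe-exact category $\Barc$, defined in terms of matchings and without reference to a field. In that language, their theorem says that small kernels and cokernels remain small when modules are replaced by barcodes. They closed by asking whether this belongs to a broader relationship between homological algebra in the two categories.

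A basic test for any such relationship is the following question: which lists of barcodes occur in a diagram of persistence modules of a given shape? For a module with one submodule, this is the graded form of a classical problem about nilpotent operators. The classical problem is solved by the Littlewood--Richardson rule \cite{Klein}, or equivalently by Horn's linear inequalities \cite{KT,Fulton}. In the graded case, Ringel \cite{Ringel} proved that the submodules in question are counted by polynomials in the size of the field. So the question has a combinatorial answer here, even though the classification of morphisms of persistence modules is of infinite type \cite{EH}.

The next case is that of two composable morphisms, which is also where induced matchings fail to be functorial \cite{BL15}. We show that in this case the question is as hard as it can be.

\subsection{The universality theorem}

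Morphisms $f:L\to M$ and $g:M\to N$ single out two submodules $A=\im f$ and $B=\ker g$ of $M$, and any two submodules arise in this way. We call $(M,A,B)$ a \emph{pair}. An isomorphism of pairs is an isomorphism of the ambient modules that respects both submodules.

\begin{definition}[Tables]
A \emph{table} is a list of eleven barcodes. The \emph{table of a pair} $(M,A,B)$ consists of the barcodes of
\[
M,\quad A,\quad B,\quad A\cap B,\quad A+B,\quad
\frac MA,\quad \frac MB,\quad \frac M{A\cap B},\quad \frac M{A+B},\quad
\frac A{A\cap B},\quad \frac B{A\cap B}.
\]
A table is \emph{realizable over $K$} if it is the table of a pair over $K$. It is \emph{integral} if it consists of finitely many intervals $[s,t)$ with $s,t\in\Z$. Tables are added by adding multiplicities of intervals, and $d\T$ denotes the sum of $d$ copies of $\T$.
\end{definition}

By the isomorphism theorems, the table of a pair determines the barcodes of all subquotients in the lattice generated by $A$ and $B$.

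Rings are associative and unital. A \emph{$d$-dimensional representation} of a ring $R$ over $K$ is a ring homomorphism $R\to\Mat_d(K)$, and two representations are isomorphic if they are conjugate.

\begin{theorem}[Universality]\label{thm:main}
From a finite presentation of a ring $R$, one can compute in polynomial time an integral table $\T_R$ with the following property. For every field $K$ and every $d\geq1$, there is a bijection
\[
\left\{\begin{array}{c}\text{isomorphism classes of pairs}\\ \text{over $K$ with table $d\T_R$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{isomorphism classes of $d$-dimensional}\\ \text{representations of $R$ over $K$}\end{array}\right\}.
\]
\end{theorem}

Barcodes of data are only known approximately, so one may wonder whether this complexity disappears under small perturbations. It does not.

\begin{theorem}[Robustness]\label{thm:robust}
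Let $\T$ be an integral table. Suppose that each of the eleven barcodes of some pair over $K$ is at bottleneck distance less than $1/8$ from the corresponding barcode of $\T$. Then $\T$ is realizable over $K$.
\end{theorem}

\begin{remark}[Two submodules are needed]
For barcodes consisting of finitely many intervals $[s,t)$, Ringel's theorem says the following. In the $\F_q$-module with a given barcode, the number of submodules for which the submodule and the quotient have given barcodes is a polynomial in $q$. Hence the existence of such a submodule over $\F_q$ does not depend on $q$ once $q$ is large. The same holds for a morphism with prescribed source, target, kernel, image, and cokernel, since this amounts to two independent short exact sequences. Thus Theorem~\ref{thm:main} has no analogue for one submodule or one morphism, even for $R=\F_2$.
\end{remark}

\begin{remark}
Two subspaces of a vector space always have a common adapted basis. At each single index, a pair is therefore just a set with two subsets. All of the complexity in Theorem~\ref{thm:main} comes from persistence.
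\end{remark}

\subsection{Consequences for the homological algebra of barcodes}

Taking $d=1$ shows that no model which ignores the field, such as $\Barc$, can describe the realizable tables.

\begin{corollary}[Dependence on the field]\label{cor:fields}
From a finite system of polynomial equations over $\Z$, one can compute in polynomial time an integral table whose realizations over any field $K$, up to isomorphism, are in bijection with the solutions in $K$. In particular:
\begin{enumerate}
\item[(i)] For every finite set $\Sigma$ of primes, some table is realizable exactly over the fields with characteristic in $\Sigma$, and another exactly over the remaining fields.
\item[(ii)] Deciding realizability is NP-hard over every field. Over $\R$ it is at least as hard as the existential theory of the reals, and over $\Q$ at least as hard as Hilbert's tenth problem for $\Q$.
\end{enumerate}
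\end{corollary}

Problems of this kind often become simpler when multiplicities are only considered up to scale, and one might then hope for an analogue of Horn's inequalities. The next two results rule this out.

\begin{corollary}[Undecidability]\label{cor:undec}
Fix any field $K$. No algorithm decides, given an integral table $\T$, whether $d\T$ is realizable over $K$ for some $d\geq1$.
\end{corollary}

\begin{proposition}[Linear inequalities do not suffice]\label{prop:cone}
There are integral tables $\T^0$ and $\T^1$ such that, over every field of characteristic zero, $\T^1+k\T^0$ is realizable for all $k\geq0$, while no positive multiple of $\T^0$ is realizable.
\end{proposition}

Letting $k\to\infty$, we see that $\T^0$ satisfies every non-strict homogeneous linear inequality among multiplicities that holds for all realizable integral tables. By Theorem~\ref{thm:robust}, all of the above statements about realizability remain true if bottleneck errors below $1/8$ are allowed.

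\begin{remark}
Universality theorems of this kind go back to Mn\"ev \cite{Mnev}, and the undecidability of general diagram chasing to Hutchinson \cite{Hutchinson}. Billey and Vakil \cite{BV} applied Mn\"ev's theorem to configurations of flags in which the dimensions of all multiple intersections are prescribed. K\"uhne and Yashfe \cite{KY} used finite quotients of groups to prove that representability of matroids up to scale is undecidable, and our proof of Corollary~\ref{cor:undec} follows that strategy. The last step of our construction is von Staudt's encoding of arithmetic by incidences, with matrix coordinates as in \cite{KPY}. The use of the Weyl algebra in Proposition~\ref{prop:cone} is also taken from \cite{KPY}. The new point here is that all of this fits into one fixed diagram of one-parameter modules, about which nothing is prescribed except barcodes.
\end{remark}

\subsection{Organization of the paper}

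In Section~\ref{sec:flags}, we interpret barcodes as relative positions of flags, and show that a table can prescribe eleven of the relative positions among six flags. In Section~\ref{sec:univ}, we unroll these six flags into an arbitrarily long cycle of direct sum decompositions. Such a cycle can impose a relation among elementary matrices, and this leads to the proof of Theorem~\ref{thm:main}. Section~\ref{sec:bottleneck} contains the proof of Theorem~\ref{thm:robust}, and Section~\ref{sec:conseq} derives the consequences stated above.

\section{Barcodes as relative positions of flags}\label{sec:flags}

\subsection{Flags and their types}

A \emph{flag of length $n$} in a finite dimensional vector space $V$ is a chain of subspaces $0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=V$. Repetitions are allowed. The quotients $F_i/F_{i-1}$ are the \emph{steps} of $F$.

Any two flags $F,G$ in $V$ have a common \emph{adapted basis}, that is, a basis of $V$ containing a basis of each $F_i$ and each $G_j$. Their \emph{type} is the matrix $\tau(F,G)$ whose $(i,j)$ entry counts the basis vectors that first appear in $F_i$ and in $G_j$. Since
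\[
\dim(F_i\cap G_j)=\sum_{a\leq i,\ b\leq j}\tau(F,G)_{ab},
\]
prescribing the type is the same as prescribing all of these dimensions. In particular, two flags of the same length are equal if and only if their type is diagonal.

Types are barcodes in the following sense. Let $s_1<\dots<s_n<t_1<\dots<t_n$, and consider the persistence module that starts at $0$, becomes $F_i$ at index $s_i$, and becomes $V/G_j$ at index $t_j$. An adapted basis decomposes this module, so its barcode has $\tau(F,G)_{ij}$ copies of $[s_i,t_j)$.

\begin{definition}[Flag problems]
A \emph{flag problem} $\Pi$ of length $n$ consists of a finite graph, a vector of $n$ step dimensions for each vertex, and an $n\times n$ matrix $[FG]$ of non-negative integers for each edge $(F,G)$. The row and column sums of $[FG]$ must be the step dimensions of $F$ and $G$. A \emph{solution} over $K$ is a $K$-vector space with one flag for each vertex, having these step dimensions and these types.
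\end{definition}

We write $[GF]$ for the transpose of $[FG]$, and $[FF]$ for the diagonal matrix of the step dimensions of $F$. Flag problems with the same graph and length can be added entrywise.

\paragraph{Refinements}
Let $\bar F$ be a flag of length $m$. An \emph{$n$-refinement} of $\bar F$ is a flag $F$ of length $mn$ with $F_{tn}=\bar F_t$ for all $t$. Giving $F$ is the same as giving a flag of length $n$ in each step of $\bar F$.

\begin{lemma}\label{lem:refine}
Let $V=V_1\oplus\dots\oplus V_m$, let $\sigma$ be a permutation of $\{1,\dots,m\}$, and put
\[
\bar F_t=\bigoplus_{s\leq t}V_s,\qquad \bar G_t=\bigoplus_{\sigma(s)\leq t}V_s.
\]
Let $F$ and $G$ be $n$-refinements of $\bar F$ and $\bar G$. Identify $V_s$ with step $s$ of $\bar F$ and with step $\sigma(s)$ of $\bar G$, and let $F^s$ and $G^s$ be the resulting flags in $V_s$. Then $\tau(F,G)$, divided into $n\times n$ blocks, has the block $\tau(F^s,G^s)$ in position $(s,\sigma(s))$ for each $s$, and zeros elsewhere.
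\end{lemma}

\begin{proof}
Choose a basis of each $V_s$ adapted to $F^s$ and $G^s$. The union of these bases is adapted to $F$ and $G$.
\end{proof}

\subsection{Two submodules as six flags}

\begin{definition}[Six-flag problems]
A \emph{six-flag problem} is a flag problem on the graph with vertices $X,X',Y,Y',Z,Z'$ and the following eleven edges: all six edges among $X,X',Y,Y'$, together with
\[
(Z,Z'),\quad (X,Z),\quad (Y,Z),\quad (X',Z'),\quad (Y',Z').
\]
\end{definition}

Let $\Pi$ be a six-flag problem of length $n$. For $k<l$, let $\bars klF{}$ with $F$ replaced by a pair of vertices $FG$, written $\bars kl{FG}$, be the barcode with $[FG]_{ij}$ copies of the interval
\[
[(k-1)n+i,\ (l-1)n+j)\qquad(1\leq i,j\leq n).
\]
We define the table $\T(\Pi)$ as follows:
\[
\begin{array}{ll@{\qquad}ll}
M: & \bars17{X'Y'}+\bars28{ZZ} & &\\[2pt]
A: & \bars48{XZ}+\bars67{Z'Y'} & M/A: & \bars16{X'Z'}+\bars24{ZX}\\[2pt]
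B: & \bars38{Z'Z}+\bars57{YY'} & M/B: & \bars15{X'Y}+\bars23{ZZ'}\\[2pt]
A\cap B: & \bars58{YZ}+\bars67{Z'Y'} & M/(A\cap B): & \bars16{X'Z'}+\bars25{ZY}\\[2pt]
A+B: & \bars38{Z'Z}+\bars47{XY'} & M/(A+B): & \bars14{X'X}+\bars23{ZZ'}\\[2pt]
A/(A\cap B): & \bars45{XY} & B/(A\cap B): & \bars36{Z'Z'}.
\end{array}
\]
This table is integral, and it depends additively on $\Pi$.

\begin{proposition}\label{prop:six}
Over any field, the isomorphism classes of pairs with table $\T(\Pi)$ are in bijection with the isomorphism classes of solutions of $\Pi$.
\end{proposition}

\begin{proof}
We first construct a pair from any six flags of length $n$ in a space $U$. Put
\[
V=U\oplus U,\qquad V_1=U\oplus0,\qquad V_2=0\oplus U,\qquad \Delta=\{(u,u)\mid u\in U\}.
\]
Identify these three subspaces and the three quotients of $V$ by them with $U$ in the evident way, using $(u,v)\mapsto u-v$ for $V/\Delta$. If $P$ and $Q$ are two different ones among the three subspaces, then $V=P\oplus Q$, and the map $P\to V/Q$ is identified with $\pm\mathrm{id}_U$.

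For flags $F,G$ in $U$, let $(F|P|G)$ be the flag of length $2n$ in $V$ that has middle term $P$, and induces $F$ on $P$ and $G$ on $V/P$. By Lemma~\ref{lem:refine}, the type of $(F|P|G)$ and $(F'|Q|G')$ consists of the two blocks
\begin{equation}\label{eq:two}
\tau(F,F'),\ \tau(G,G')\quad\text{if }P=Q,\qquad\qquad
\tau(F,G'),\ \tau(G,F')\quad\text{if }P\neq Q.
\end{equation}

Our modules are constant on $[t,t+1)$ for $t\in\Z$, and vanish outside $[1,8n)$. At $t=(k-1)n+i$ with $1\leq i\leq n$, they are given by
\begin{equation}\label{eq:pair}
\begin{array}{c|cccccc}
k&1,2&3&4&5&6&7,8\\ \hline
M_t&(X'|\Delta|Z)_t&V&V&V&V&V/(Y'|\Delta|Z)_{t-6n}\\
A_t&0&0&X_i\oplus0&U\oplus0&U\oplus Z'_i&M_t\\
B_t&0&0\oplus Z'_i&0\oplus U&Y_i\oplus U&V&M_t.
\end{array}
\end{equation}
The internal maps are the inclusions and quotient maps. Between the indices $2n$ and $6n$, the four submodules grow from $0$ to $V$ through the following flags:
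\[
\begin{array}{ll@{\qquad}ll}
A:&(X|V_1|Z')\ \text{ for }k=4,6,& A\cap B:&(Y|V_1|Z')\ \text{ for }k=5,6,\\[2pt]
B:&(Z'|V_2|Y)\ \text{ for }k=3,5,& A+B:&(Z'|V_2|X)\ \text{ for }k=3,4.
\end{array}
\]
The barcode of $M$ records the type of $(X'|\Delta|Z)$ and $(Y'|\Delta|Z)$. For each of the four submodules $S$, the barcode of $S$ records the type of its flag and $(Y'|\Delta|Z)$, and the barcode of $M/S$ records the type of $(X'|\Delta|Z)$ and its flag. The module $A/(A\cap B)$ is $X_i$ for $k=4$ and $U/Y_i$ for $k=5$. The module $B/(A\cap B)$ is $Z'_i$ for $k=3$, then $U$, and $U/Z'_i$ for $k=6$. By \eqref{eq:two}, the table of the pair is therefore given by the formulas defining $\T(\Pi)$, with the actual types in place of the prescribed ones. Each of the eleven edges occurs in these formulas. Hence the table is $\T(\Pi)$ if and only if the six flags solve $\Pi$.

Conversely, let $(M,A,B)$ have table $\T(\Pi)$, and let $e$ be the sum of the entries of any matrix of $\Pi$. All modules involved are constant on each $[t,t+1)$. Every interval of $\B(M)$ contains $[2n,6n]$, so we may identify $M_t$ with $V:=M_{2n}$ in this range. The space $V$ has dimension $2e$. Earlier terms of $M$ are subspaces of $V$, and later terms are quotients of $V$. The subspaces $\im(M_n\to V)$ and $\ker(V\to M_{7n})$ are both spanned by the summands in $\bars17{X'Y'}$, so they are the same $e$-dimensional subspace $\Delta$.

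Put $V_1=A_{4n}$ and $V_2=B_{4n}$. These have dimension $e$, and $V_1\cap V_2=(A\cap B)_{4n}=0$. Every interval of $\B(A)$ or $\B(B)$ containing $4n$ also contains $7n$, so $V_1\cap\Delta=V_2\cap\Delta=0$. We may thus identify $V$ with $U\oplus U$, where $U=\Delta$, so that $V_1,V_2,\Delta$ are as above.

The table also prescribes the dimensions of $A_t$ and $B_t$. These force $A_t=0$ for $k\leq3$, $A_t=V_1$ for $k=5$, and $A_t=M_t$ for $k\geq7$. Likewise they force $B_t=0$ for $k\leq2$, $B_t=V_2$ for $k=4$, and $B_t=M_t$ for $k\geq6$. So the pair has the form \eqref{eq:pair}, except that the two occurrences of $Z$, or of $Z'$, might be different flags. The barcodes of $M$ and of $B/(A\cap B)$ say that the types of these two pairs of flags are diagonal, so the flags agree.

Finally, an isomorphism between two pairs of the form \eqref{eq:pair} is determined by its component on $V$. This component respects $V_1$, $V_2$, and $\Delta$, so it equals $\varphi\oplus\varphi$ for an isomorphism $\varphi$ respecting the six flags. Conversely, any such $\varphi$ gives an isomorphism of pairs.
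\end{proof}

\section{The universality theorem}\label{sec:univ}

In this section, we encode an arbitrary ring by a six-flag problem. The difficulty is that the number of flags is fixed, and that only their pairwise positions can be prescribed. We overcome this by storing many short flags in the steps of one long flag.

\subsection{Unrolling six flags into a necklace}

\begin{definition}[Necklace problems]
A \emph{necklace problem} is a flag problem with vertices $E_t,E'_t$ for $t\in\Z/m$, where $m\geq3$, and with all six edges among $E_{t-1},E'_{t-1},E_t,E'_t$ for each $t$. We call $(E_t,E'_t)$ the $t^{\mathrm{th}}$ \emph{bead}.
\end{definition}

\begin{proposition}\label{prop:necklace}
To each necklace problem $\Lambda$ of length $n$ with $m$ beads, one can associate a six-flag problem $\Pi(\Lambda)$ of length $mn$, depending additively on $\Lambda$, such that over any field the isomorphism classes of solutions of $\Lambda$ and of $\Pi(\Lambda)$ are in bijection.
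\end{proposition}

\begin{proof}
Let $W$ be a vector space, let $U=W_1\oplus\dots\oplus W_m$ be the sum of $m$ copies of $W$, and let $\pi:U\to W$ be the sum map. Writing $w_t$ for the copy of $w\in W$ in $W_t$, put $D_t=\{w_t-w_{t+1}\mid w\in W\}$ for $t<m$. Define three flags of length $m$ in $U$ by
\[
\bar X_t=W_1+\dots+W_t,\qquad \bar Y_t=W_m+\dots+W_{m-t+1},\qquad
\bar Z_t=D_1+\dots+D_t\quad(t<m),
\]
and $\bar Z_m=U$. Note that $\bar Z_{m-1}=\ker\pi$. We identify each step of these flags with $W$, by way of $W_t$ or $D_t$, or by way of $\pi$ for the last step of $\bar Z$.

Let $X,X'$ be $n$-refinements of $\bar X$, let $Y,Y'$ be $n$-refinements of $\bar Y$, and let $Z,Z'$ be $n$-refinements of $\bar Z$. They amount to $6m$ arbitrary flags in $W$. We write $X^t,X'^t,Y^t,Y'^t$ for those on $W_t$, and $Z^t,Z'^t$ for those on step $t$ of $\bar Z$, reading $t$ modulo $m$.

We apply Lemma~\ref{lem:refine} to each edge. For edges among $X,X',Y,Y'$, we use the summands $W_t$. For $\bar X$ and $\bar Z$, we use
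\[
U=W_1\oplus D_1\oplus\dots\oplus D_{m-1},
\]
which matches step $t$ of $\bar Z$ with the step $W_{t+1}$ of $\bar X$. For $\bar Y$ and $\bar Z$, and for $\bar Z$ with itself, we use
\[
U=D_1\oplus\dots\oplus D_{m-1}\oplus W_m,
\]
which matches step $t$ of $\bar Z$ with the step $W_t$ of $\bar Y$. All of these matchings are given by $\pm\mathrm{id}_W$. Hence each of the eleven types is a block permutation matrix. For $(X,Z)$ and $(X',Z')$ the blocks are $\tau(X^{t+1},Z^t)$ and $\tau(X'^{t+1},Z'^t)$. For every other edge $(F,G)$ the blocks are $\tau(F^t,G^t)$.

Now make the substitution
\begin{equation}\label{eq:sub}
X^{t+1}=Y^t=Z^t=E_t,\qquad X'^{t+1}=Y'^t=Z'^t=E'_t.
\end{equation}
Each block becomes either the type of an edge of the necklace or the type of a flag with itself, and both are prescribed by $\Lambda$. We define $\Pi(\Lambda)$ by these prescribed blocks. The blocks for $(X,Z)$, $(Y,Z)$, $(X',Z')$, and $(Y',Z')$ are diagonal, so they force the equalities in \eqref{eq:sub}. Thus six refinements of $\bar X,\bar Y,\bar Z$ as above solve $\Pi(\Lambda)$ if and only if they come from a solution of $\Lambda$ in $W$.

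It remains to see that every solution of $\Pi(\Lambda)$ refines such a triple. Given a solution in a space $U$, keep every $n^{\mathrm{th}}$ term of each flag. As $[XX']$ is block diagonal, $X$ and $X'$ yield the same flag $\bar X$, and we obtain $\bar Y$ and $\bar Z$ likewise. The types of these three flags are found by summing blocks, so they are the same as in the model above. In particular, $U$ is the direct sum of the spaces $W_t=\bar X_t\cap\bar Y_{m-t+1}$, and $\bar X,\bar Y$ are as in the model. For $0\leq t<m$, we also have
\[
\bar Z_{m-1}\cap\bar X_{t+1}=\bar Z_t,\qquad \bar Z_t\cap\bar Y_{m-t}=0,
\]
since these hold in the model and can be expressed by dimensions of pairwise intersections. Let $\pi:U\to W:=U/\bar Z_{m-1}$ be the quotient map. The two equations give $\ker\pi\cap W_{t+1}=\bar Z_t\cap W_{t+1}=0$. By dimension, $\pi$ identifies each $W_t$ with $W$. Then $\pi$ is the sum map, and $\bar Z_t=\ker\pi\cap\bar X_{t+1}=D_1+\dots+D_t$, as required.

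An isomorphism of solutions of $\Pi(\Lambda)$ respects $\ker\pi$ and each $W_t$. It is therefore of the form $\varphi^{\oplus m}$, where $\varphi$ is an isomorphism of solutions of $\Lambda$. The converse is clear.
\end{proof}

\subsection{Necklaces of frames}

A bead consists of two flags, which is exactly enough to hold a direct sum decomposition. We use this to turn a relation among elementary matrices into a necklace.

\begin{definition}[Words]
A \emph{word} on $r$ indices is a sequence of at least two \emph{letters} $(a_s,b_s)$, for $s=1,\dots,\ell$, where $1\leq a_s<b_s\leq r$ and each letter is marked as \emph{free} or \emph{invertible}. For $x\in\Mat_d(K)$, let $e_{ba}(x)$ be the $r\times r$ block matrix that differs from the identity by the block $x$ in row $b$ and column $a$. A \emph{$d$-dimensional solution} of the word is a list of matrices $x_1,\dots,x_\ell\in\Mat_d(K)$, invertible at the letters so marked, with
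\[
e_{b_1a_1}(x_1)\cdots e_{b_\ell a_\ell}(x_\ell)=1.
\]
The group $\GL_d(K)^r$ acts on solutions by $x_s\mapsto g_{b_s}x_sg_{a_s}^{-1}$.
\end{definition}

\begin{proposition}\label{prop:word}
For each word with $\ell$ letters on $r$ indices, there is a necklace problem $\Lambda$ of length $r$ with at most $3\ell$ beads such that, for all $K$ and $d$, the isomorphism classes of solutions of $d\Lambda$ are in bijection with the orbits of $d$-dimensional solutions of the word.
\end{proposition}

\begin{proof}
By a \emph{frame} we mean a decomposition $W=L_1\oplus\dots\oplus L_r$ into subspaces of dimension $d$. A frame and an ordering of $\{1,\dots,r\}$ determine a bead $(E,E')$, in which $E$ adds the summands in the given order and $E'$ adds them in the reverse order. Its type is the antidiagonal matrix with entries $d$. For a fixed ordering, each bead of this type comes from a unique frame, whose summands are the spaces $E_i\cap E'_{r-i+1}$.

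A \emph{move} for the letter $(a,b)$ replaces $L_a$ by the graph of a linear map $L_a\to L_b$, which must be invertible if the letter is so marked. We claim that each of the following three operations is characterized by the types among consecutive beads.

\emph{Changing the ordering.} Consider two beads of one frame, for two given orderings. Their types depend only on $d$ and the orderings. Conversely, suppose that $(E,E')$ and a second bead have these types, and let $S$ be a term of a flag of the second bead. Then
\[
\dim(S\cap E_i)+\dim(S\cap E'_{r-i})=\dim S\qquad\text{for all }i.
\]
So $S$ is invariant under the projection onto $E_i$ along $E'_{r-i}$ for each $i$, and hence is the direct sum of its intersections with the $L_a$. The dimensions of these intersections are determined by the numbers $\dim(S\cap E_i)$, and each is $0$ or $d$. Thus $S$ is the intended sum of summands.

\emph{An invertible move.} Use an ordering that begins with $a,b$, and let $(E,E')$ and $(\tilde E,\tilde E')$ be the beads before and after the move. Then
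\begin{equation}\label{eq:move}
\tilde E'=E',\qquad \tilde E_i=E_i\ \ (i\geq2),\qquad \dim\tilde E_1=d,\qquad \tilde E_1\cap E'_{r-1}=0.
\end{equation}
Conversely, \eqref{eq:move} says that $\tilde E_1$ is a complement of $L_b$ in $E_2=L_a\oplus L_b$, that is, the graph of a map $L_a\to L_b$. This map is invertible if and only if $\tilde E_1\cap E_1=0$. Together, these conditions determine the six types and are implied by them.

\emph{A free move.} Here we must not prescribe $\dim(\tilde E_1\cap E_1)$. So we insert the bead $(E^\circ,E')$ between the two beads above, where $E^\circ_1=0$ and $E^\circ_i=E_i$ for $i\geq2$. The types among consecutive beads are now independent of the map $L_a\to L_b$, and they express exactly \eqref{eq:move} and the definition of the middle bead.

In all three cases, the types are $d$ times matrices that do not depend on $d$ or $K$. We define $\Lambda$ by arranging the two or three beads of each letter in cyclic order, and joining consecutive letters by a change of ordering. A solution of $d\Lambda$ is then the same as a sequence of frames $L^0,L^1,\dots,L^\ell=L^0$ in which $L^s$ is obtained from $L^{s-1}$ by a move for the $s^{\mathrm{th}}$ letter.

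Given any sequence of moves, choose an isomorphism $\gamma_0:(K^d)^r\to W$ taking the standard frame to $L^0$. Inductively, there is a unique $x_s$ such that $\gamma_s=\gamma_{s-1}e_{b_sa_s}(x_s)$ takes the standard frame to $L^s$. It is the matrix of the map defining the move. We have $L^\ell=L^0$ if and only if $\gamma_0^{-1}\gamma_\ell$ is block diagonal. As $a_s<b_s$ for all $s$, this matrix is block unitriangular, so the condition says that it is the identity. Finally, the possible choices of $\gamma_0$ differ by the action of $\GL_d(K)^r$. This gives the bijection.
\end{proof}

\subsection{Encoding a ring}

\begin{proposition}\label{prop:ring}
From a finite presentation of a ring $R$, one can compute in polynomial time a word such that, for all $K$ and $d$, the orbits of its $d$-dimensional solutions are in bijection with the isomorphism classes of $d$-dimensional representations of $R$ over $K$.
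\end{proposition}

\begin{proof}
Write each relation as an equality of two polynomials with non-negative coefficients, and introduce a generator for each step in evaluating them. This gives a presentation of $R$ of polynomial size, with generators $z_0,\dots,z_k$, the relations $z_0=0$ and $z_1=1$, and further relations of the form
\begin{equation}\label{eq:rel}
z_iz_j+z_l=z_h.
\end{equation}

We use the following formal \emph{points} and \emph{lines}. Each comes with a \emph{shape}, in which $\times$ stands for an invertible matrix and $*$ for an arbitrary one.
\begin{itemize}
\item For $0\leq i,j\leq k$, there is a point $p_{ij}$ of shape $(\times,*,*)$, except that $p_{00}$ has shape $(\times,0,0)$ and $p_{11}$ has shape $(\times,\times,\times)$.
\item For each $i$, there is a vertical line of shape $(*,\times,0)$ through all $p_{ij}$. For each $j$, there is a horizontal line of shape $(*,0,\times)$ through all $p_{ij}$.
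\item There is a diagonal line of shape $(*,*,\times)$ through all $p_{ii}$.
\item For each relation \eqref{eq:rel}, there is a point at infinity of shape $(0,\times,*)$, and there are two lines of shape $(*,*,\times)$ through it. The first also passes through $p_{00}$ and $p_{1i}$, and the second through $p_{0l}$ and $p_{jh}$.
\end{itemize}

The indices of the word are the points, then three coordinate indices, and then the lines. Let $u$ and $u'$ be block matrices supported in the point columns and coordinate rows. Let $v$ and $v'$ be supported in the coordinate columns and line rows, and let $w$ be supported in the point columns and line rows. We require each column of $u$ and each row of $v$ to have the given shape. The blocks of $u'$ and $v'$ are free. A block of $w$ is zero if its line passes through its point, and free otherwise. Consider the equation
\[
(1+v)(1+u)(1+v')(1+u')(1+w)=1.
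\]
Each factor is the product of the elementary matrices of its blocks, so this equation defines a word. Its left side equals
\[
1+(u+u')+(v+v')+(vu+vu'+v'u'+w).
\]
Hence the equation holds if and only if $u'=-u$, $v'=-v$, and $w=-vu$. A solution of the word is thus a column for each point and a row for each line, of the given shapes, such that the row times the column is zero whenever the line passes through the point.

Acting at the three coordinate indices, we make the column of $p_{11}$ equal to $(1,1,1)$. Acting at the remaining indices, we then bring every column to the form $(1,a,b)$ or $(0,1,\mu')$, and every row to the form $(c,\mu,-1)$ or $(c,-1,0)$. Suppose that a group element takes one such normalized solution to another. By the column of $p_{11}$, its components at $p_{11}$ and at the three coordinate indices agree. By the other normalized entries, all of its components agree. So orbits correspond to normalized solutions up to simultaneous conjugation.

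In normalized form, the incidence of $(1,a,b)$ with $(c,\mu,-1)$ reads $b=\mu a+c$, and its incidence with $(c,-1,0)$ reads $a=c$. The incidence of $(0,1,\mu')$ with $(c,\mu,-1)$ reads $\mu=\mu'$. By the vertical and horizontal lines, the entry $a$ of $p_{ij}$ depends only on $i$, and the entry $b$ only on $j$. The diagonal line has $c=0$ and $\mu=1$. Hence $p_{ij}=(1,z_i,z_j)$ for matrices $z_0=0,\ z_1=1,\ z_2,\dots,z_k$.

For a relation \eqref{eq:rel}, the first line has $c=0$ and $\mu=z_i$. The second line therefore has $\mu=z_i$ and $c=z_l$, and its incidence with $p_{jh}$ is the relation itself. All entries are determined by the matrices $z_i$, and there are no other conditions. So normalized solutions are the same as homomorphisms $R\to\Mat_d(K)$.
\end{proof}

\subsection{Proof of the universality theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the word given by Proposition~\ref{prop:ring}, let $\Lambda$ be its necklace problem from Proposition~\ref{prop:word}, and put $\T_R=\T(\Pi(\Lambda))$. Each construction is explicit, has polynomial size, and does not involve $K$ or $d$. By additivity, $d\T_R=\T(\Pi(d\Lambda))$. Composing the bijections of Propositions~\ref{prop:six}, \ref{prop:necklace}, \ref{prop:word}, and~\ref{prop:ring} gives the result.
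\end{proof}

\section{Tables and the bottleneck distance}\label{sec:bottleneck}

Two barcodes are at bottleneck distance less than $\varepsilon$ if, for some $\delta<\varepsilon$, there is a partial matching between them such that corresponding endpoints of matched intervals differ by at most $\delta$, and unmatched intervals have length at most $2\delta$.

To prove Theorem~\ref{thm:robust}, we round all modules at once. For a persistence module $P$ and $t\in\Z$, put
\[
\Phi(P)_t=\im\big(P_{t+1/4}\to P_{t+3/4}\big).
\]
With the internal maps induced by $P$, and extended to be constant on each $[t,t+1)$, this is again a persistence module. The functor $\Phi$ is additive, commutes with direct sums, and preserves monomorphisms and epimorphisms.

Call $P$ \emph{nearly integral} if each of its intervals either has length less than $1/4$ or has both endpoints within $1/8$ of integers.

\begin{lemma}\label{lem:exact}
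If $0\to P'\to P\to P''\to0$ is exact and $P',P''$ are nearly integral, then $0\to\Phi(P')\to\Phi(P)\to\Phi(P'')\to0$ is exact.
\end{lemma}

\begin{proof}
An interval with both endpoints within $1/8$ of integers either contains $[t+1/4,t+3/4]$ or is disjoint from it. An interval of length less than $1/4$ contains at most one of $t+1/4$, $t+1/2$, and $t+3/4$. Decomposing into interval modules, we obtain
\[
\ker\big(P''_{t+1/4}\to P''_{t+3/4}\big)=\ker\big(P''_{t+1/4}\to P''_{t+1/2}\big),\qquad
\im\big(P'_{t+1/2}\to P'_{t+3/4}\big)=\Phi(P')_t.
\]
Only exactness in the middle needs proof. Let $x\in\Phi(P)_t$ map to zero in $P''$, and let $y\in P_{t+1/4}$ be a preimage of $x$. By the first equation, the image of $y$ in $P_{t+1/2}$ lies in $P'$. By the second, $x\in\Phi(P')_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $(M,A,B)$ be the given pair, and let $P$ be one of its eleven modules. Intervals of $\T$ have length at least $1$, so all of them are matched. The module $P$ is nearly integral. The functor $\Phi$ takes each matched interval of $P$ to its partner and each unmatched interval to zero, so $\Phi(P)$ has exactly the barcode prescribed by $\T$.

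Applying Lemma~\ref{lem:exact} to $0\to A\cap B\to A\oplus B\to A+B\to0$, we find that, inside $\Phi(M)$,
\[
\Phi(A\cap B)=\Phi(A)\cap\Phi(B),\qquad \Phi(A+B)=\Phi(A)+\Phi(B).
\]
The lemma also shows that $\Phi$ commutes with each of the six quotients in the table. Hence the pair $(\Phi(M),\Phi(A),\Phi(B))$ has table $\T$.
\end{proof}

\section{Deciding realizability}\label{sec:conseq}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Read the equations as a presentation of a ring $R$, ordering the factors of each monomial arbitrarily. The one-dimensional representations of $R$ over $K$ are the solutions in $K$, and conjugation acts trivially on them. So $\T_R$ has the stated property. For (i), let $c$ be the product of the primes in $\Sigma$, and use the equations $c=0$ and $cx=1$, respectively. For (ii), note that Boolean satisfiability reduces to solving polynomial equations over any field, and that the other two problems are equivalent to solving polynomial equations over $\R$ and over $\Q$.
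\end{proof}

For Corollary~\ref{cor:undec}, we use two results from group theory. Bridson and Wilton \cite{BW} proved that no algorithm decides whether a finitely presented group has a non-trivial finite quotient. Malcev \cite{Malcev} proved that every finitely generated subgroup of $\GL_d(K)$ is residually finite.

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Let $\Gamma$ be a finitely presented group with generators $g_1,\dots,g_k$. Form a finitely presented ring $R$ by adjoining to the group ring $\Z\Gamma$ non-commuting generators $a_i,b_i,a'_i,b'_i$ subject to
\[
\sum_{i=1}^k\big(a_i(g_i-1)b_i+a'_i(g_i-1)b'_i\big)=1.
\]
In a representation of $R$ of dimension $d\geq1$, some $g_i$ is not the identity. By Malcev's theorem, $\Gamma$ then has a non-trivial finite quotient.

Conversely, suppose that $\Gamma$ has a quotient of finite order $d>1$, and take its regular representation over $K$. Some $g_i$ permutes the basis without fixed points, so $\rank(g_i-1)\geq\lceil d/2\rceil$. The identity is a sum of two matrices of rank at most $\lceil d/2\rceil$, and each of them can be written as $a(g_i-1)b$. So the representation extends to $R$.

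By Theorem~\ref{thm:main}, some positive multiple of $\T_R$ is realizable over $K$ if and only if $\Gamma$ has a non-trivial finite quotient. This is undecidable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
In Proposition~\ref{prop:word}, we may also require one letter to have a given rank $\rho$. We treat it as an invertible letter, but prescribe $\dim(\tilde E_1\cap E_1)=d-\rho$. The resulting necklace problem is $\rho\Lambda^1+(d-\rho)\Lambda^0$, where $\Lambda^0$ and $\Lambda^1$ are the problems for $d=1$ and $\rho=0,1$.

Apply this to the word of the ring $R=\Z\langle x,y,z\rangle/(xy-yx-1-z)$. If $z$ is the generator $z_h$, we prescribe the rank of the second entry in the column of $u$ belonging to $p_{hh}$. This rank is invariant under the group action, and equals $\rank z$. Put $\T^0=\T(\Pi(\Lambda^0))$ and $\T^1=\T(\Pi(\Lambda^1))$. By additivity, $\rho\T^1+(d-\rho)\T^0$ is realizable if and only if there are $x,y\in\Mat_d(K)$ with $\rank(xy-yx-1)=\rho$.

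In characteristic zero, $\rho=0$ is impossible, by taking traces. To obtain $\rho=1$ for any $d\geq1$, act on polynomials in $s$ of degree less than $d$. Let $x$ be differentiation, and let $y$ be multiplication by $s$ followed by deleting the term of degree $d$. Then $xy-yx-1$ multiplies $s^{d-1}$ by $-d$ and annihilates the lower monomials.
\end{proof}

\begin{remark}[Filtered spaces]
Over $\Q$ or $\F_p$, every pair with an integral table comes from topology. Choose a finite presentation of $M$ whose generators include generating sets of $A$ and $B$, and whose relations have integer coefficients. Take a wedge of circles, one for each generator, attach a $2$-cell for each relation, and let each cell appear at its index. The first persistent homology of this complex is $M$, and $A$ and $B$ are the images of the persistent homology of two subcomplexes. So over these fields, Corollary~\ref{cor:fields}\,(ii) and Corollary~\ref{cor:undec} also hold for the barcodes of a finite filtered $2$-complex with two subcomplexes.
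\end{remark}

\section{Discussion}

We have shown that the barcodes attached to two composable morphisms of persistence modules can encode the representations of any finitely presented ring, and that their realizability is unaffected by small bottleneck errors. This sets a limit on the relationship with $\Barc$ that Bauer and Lesnick asked about. For one morphism, Hall polynomials describe the barcodes that can occur together. For two, no such description can be independent of the field, and no description up to scale can be algorithmic.

Our results do not rule out further necessary conditions in the spirit of the induced matching theorem. In particular, we do not know whether one can decide if a given linear inequality holds for all realizable tables. This concerns the closure of the cone of realizable tables, which by Proposition~\ref{prop:cone} can be larger than the cone itself.

Finally, our construction makes essential use of both $A\cap B$ and $A+B$. It says nothing about nested submodules $A\subseteq B\subseteq M$, the case in which induced matchings are functorial. That case corresponds to four flags with all six relative positions prescribed, and we leave open whether it is universal as well.

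\end{document}
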